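\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frr}{\mathfrak{r}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ed}{\widehat{E}_6^{\mathrm{d}}}

\begin{document}

\title[The Dirac series of complex $E_6$]{The Dirac series of complex $E_6$ from its Dynkin diagram}
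\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without machine computation, of Dong's classification of the irreducible unitary representations of complex $E_6$ with non-zero Dirac cohomology. The $33$ scattered representations are the model representation and one representation for each set of edges of the Dynkin diagram.
\end{abstract}

\maketitle

\section{Introduction}

Dirac's first-order square root of the wave operator \cite{Di} entered representation theory through Parthasarathy's work on the discrete series \cite{P1}. The positivity of its square soon became a basic test for unitarity \cite{P2}. Vogan \cite{V} proposed a cohomology that records when this test is sharp, and Huang and Pand\v zi\'c \cite{HP} proved his conjecture that this cohomology determines the infinitesimal character.

Let $G$ be a connected complex reductive group, regarded as a real group, with maximal compact subgroup $K$ and complexified Cartan decomposition $\frg=\frk\oplus\frp$. If $\pi$ is a $(\frg,K)$-module and $S$ is a spin module for $\frp$, the Dirac operator $D$ acts on $\pi\otimes S$, and the Dirac cohomology of $\pi$ is
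$$H_D(\pi)=\Ker D/(\Ker D\cap\operatorname{Im}D).$$
The \emph{Dirac series} $\widehat G^{\mathrm d}$ is the set of classes of irreducible unitary $\pi$ with $H_D(\pi)\ne0$. Each member has Zhelobenko parameters of the form $J(\lambda,-s\lambda)$, where $2\lambda$ is regular dominant integral and $s$ is an involution in the Weyl group \cite{BP}. Let $\supp(s)$ be the set of nodes $i$ whose fundamental weight is moved by $s$. Following \cite{DD,D2}, a member is \emph{scattered} if $\supp(s)$ is the whole Dynkin diagram. Otherwise, fixing $s$ and the coordinates $\lambda_i$ for $i\in\supp(s)$, and letting the other coordinates run over $\{\frac12,1,\frac32,\dots\}$, gives a \emph{string}.

Our aim is a new proof of the following theorem of Dong \cite{D2} for the simply connected group of type $E_6$.

\medskip
\noindent\textbf{Theorem A.}
\emph{The set $\Ed$ is the disjoint union of $213$ strings (Section \ref{sec-string}) and $33$ scattered representations (Table \ref{table}). Every member has exactly one spin-lowest $K$-type, and its multiplicity is one. For the scattered members this $K$-type is unitarily small.}
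\medskip

We deduce it from a closed description of $\Ed$. Normalize the roots by $\ip\alpha\alpha=2$. Levi subgroups contain a fixed Cartan subgroup but need not be standard, and they inherit their positive roots from $G$.

\medskip
\noindent\textbf{Theorem B.}
\emph{Let $G$ be complex $E_6$, let $\Lambda=2\lambda$ be regular dominant integral, and let $s$ be an involution in the Weyl group. The following are equivalent.
\begin{itemize}
\item[(i)] $J(\lambda,-s\lambda)$ belongs to $\Ed$.
\item[(ii)] $\lambda-s\lambda$ lies in the root lattice and $J(\lambda,-s\lambda)$ is unitary.
\item[(iii)] $s$ is the longest element of the Weyl group of a Levi subgroup $L$, and either
\begin{itemize}
\item[(a)] $\ip\Lambda\alpha=2$ for all simple roots $\alpha$ of $L$, or
\item[(b)] $\ip\Lambda\alpha=1$ for all simple roots $\alpha$ of $L$, and $L$ has type $D_4$, $D_5$ or $E_6$.
\end{itemize}
\end{itemize}}
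\medskip

In case (a) the representation is induced from a unitary character of $L$. In case (b) it is induced from a unitary character times McGovern's model representation \cite{Mc2}. This is the shape conjectured by Barbasch and Pand\v zi\'c \cite{BP}. The equivalence of (i) and (ii) is Conjecture B of \cite{D2}, checked there for $E_6$ by computer.

The proof in \cite{D2} uses the finiteness theorem of \cite{DD}, a computer search through $337$ families of parameters, similar searches for the Levi subgroups, and the software \texttt{atlas}. Dong and Wong \cite{DW2} treat $E_7$ in the same way. The closest work to ours is that of Barbasch and Wong \cite{BW} on $E_8$. They reduce to spherical modules by bottom layer $K$-types, and then use the classification for classical groups \cite{BDW} together with machine computations of intertwining operators. We take from \cite[Section 2.4]{BW} the bottom layer reduction and the bound in Lemma \ref{lem-adjoint}. Lemma \ref{lem-m} sharpens \cite[Theorem 2.4]{BP}; multiplicity one for classical groups is in \cite{BDW}. The count in Section \ref{sec-string} extends the type $A$ count of \cite{DW1}.

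The simplification comes from passing to the Levi subgroup spanned by the integral roots of the spherical module. There the module is finite-dimensional except in three cases, of types $D_4$, $D_5$ and $E_6$. These are settled by the single $K$-type $\rho$ and one quartic polynomial, evaluated at six points. No classification of unitary representations or of Dirac series is assumed, for any group. The assertions about spin-lowest $K$-types are proved uniformly, so we neither need nor recompute their coordinates, which are tabulated in \cite{D2}.

Section \ref{sec-pre} recalls the general theory. Section \ref{sec-ind} concerns parabolic induction, and Section \ref{sec-sph} spherical modules. Theorem B is proved in Section \ref{sec-B}. Sections \ref{sec-string} and \ref{sec-scattered} derive Theorem A.

\section{Preliminaries}\label{sec-pre}

Until Section \ref{sec-B}, $G$ is any connected complex reductive group with simply laced root system $\Delta$. Fix a Cartan subgroup $H=TA$ with $T\subset K$, and positive roots $\Delta^+$. The symbols $W$, $w_0$, $Q$, $\rho$, $\alpha_i$, $\varpi_i$ denote the Weyl group, its longest element, the root lattice, the half sum of $\Delta^+$, the simple roots and the fundamental weights. We write $[n_1,\dots,n_l]$ for $\sum n_i\varpi_i$, and $\{\xi\}$ for the dominant conjugate of $\xi$. A subscript $L$ refers to a Levi subgroup $L$.

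Let $V_\delta$ be the irreducible $\frk$-module with extremal weight $\delta$. For regular dominant integral $\gamma$, let $F(\gamma)=V_{\gamma-\rho}$ be the one with infinitesimal character $\gamma$. Recall that $V_\rho=F(2\rho)$ has character
\begin{equation}\label{eq-Vrho}
\prod_{\alpha\in\Delta^+}(e^{\alpha/2}+e^{-\alpha/2}).
\end{equation}

\subsection{Zhelobenko classification}
Let $\mu$ be a character of $T$, $\nu$ a character of $A$, and $\Psi$ a positive system. Let $X_\Psi(\mu,\nu)$ be the principal series obtained by normalized induction from the Borel subgroup with roots $\Psi$. It contains $V_\mu$ once, and all its $K$-types have the weight $\mu$. Let $\pi(\mu,\nu)$ be the irreducible subquotient containing $V_\mu$; it does not depend on $\Psi$. In Zhelobenko's notation,
$$J(\lambda_1,\lambda_2)=\pi(\lambda_1-\lambda_2,\lambda_1+\lambda_2).$$
For example, $\pi(0,2\rho)$ is the trivial representation.

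\begin{thm}[\cite{Zh,Du}]\label{thm-Zh}
Every irreducible $(\frg,K)$-module is some $\pi(\mu,\nu)$, with $(\mu,\nu)$ unique up to $W$. Suppose that $\nu$ is real.
\begin{itemize}
\item[(a)] $\pi(\mu,\nu)$ is Hermitian if and only if some $w\in W$ fixes $\mu$ and sends $\nu$ to $-\nu$.
\item[(b)] If $\nu$ is $\Psi$-dominant, $X_\Psi(\mu,\nu)$ is generated by $V_\mu$. If $-\nu$ is $\Psi$-dominant, $\pi(\mu,\nu)$ is the only irreducible submodule of $X_\Psi(\mu,\nu)$.
\item[(c)] Call a root $\alpha$ \emph{critical} if $|\ip\nu\alpha|-|\ip\mu\alpha|$ is a positive even integer. If $\Psi$ and $\Psi'$ differ only in the sign of a non-critical root, then $X_\Psi(\mu,\nu)\cong X_{\Psi'}(\mu,\nu)$.
\end{itemize}
\end{thm}

Now let $\nu$ be regular dominant integral, and put $R(\nu)=\{\alpha\in\Delta\mid\ip\nu\alpha\in2\bbZ\}$. This is the integral root system of $\nu/2$. Jantzen's character formula for a simple module with dominant regular highest weight \cite{J}, transported by the functor of Bernstein and Gelfand \cite{BG}, gives for every $K$-type $V$
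\begin{equation}\label{eq-char}
[\pi(0,\nu):V]=\sum_{w\in W(R(\nu))}\det(w)\,\dim V\big(\tfrac12(\nu-w\nu)\big).
\end{equation}
Here $V(\xi)$ is the weight space of weight $\xi$.

\subsection{Hermitian forms}
Invariant forms are normalized to be positive on $V_\mu$. We use three standard facts; see \cite{Du} and \cite{B}, in particular \cite[Section 2.7]{B} for the third.

\begin{itemize}
\item[(H1)] Let $G$ be simple and $\nu$ dominant, with $w_0\nu=-\nu$. The form on $\pi(0,\nu)$ is given by the long intertwining operator. On the multiplicity space of the adjoint $K$-type, this operator is a product of factors indexed by the roots $\beta\in\Delta^+$, in the order given by any reduced expression of $w_0$. The factor for $\beta$ depends only on $\ip\nu\beta$ and on the reduced expression. Its eigenvalues are among $1$ and $(2-\ip\nu\beta)/(2+\ip\nu\beta)$.
\item[(H2)] An invariant form on $\pi_L$ induces one on $\Ind_L^G\pi_L$. Its signature on a $K$-type $V$ is that of $\Hom_{K\cap L}(V,\pi_L)$.
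\item[(H3)] (Bottom layer.) Let $\mu$ be dominant with centralizer $M$, and let $\pi(\mu,\nu)$ be Hermitian. If $\sigma\in Q_M$ and $\mu+\sigma$ is dominant, then the $K$-type $\mu+\sigma$ has the same multiplicity and signature in $\pi(\mu,\nu)$ as the $(K\cap M)$-type $\mu+\sigma$ has in $\pi_M(\mu,\nu)$.
\end{itemize}

\subsection{Dirac cohomology}
Let $Z_i$ be an orthonormal basis of the real form $\frp_0$ of $\frp$. The Dirac operator $D=\sum Z_i\otimes Z_i$ commutes with the diagonal action of $\frk$ on $\pi\otimes S$. As a $\frk$-module, $S$ is a multiple of $V_\rho$ \cite[Lemma 2.2]{BP}.

\begin{thm}[\cite{P1,P2,HP}]\label{thm-HP}
\leavevmode
\begin{itemize}
\item[(a)] Let $\pi=\pi(\mu,\nu)$ be Hermitian, with $\nu$ real. Then $D$ is symmetric for the product of the form on $\pi$ with a definite form on $S$. On the $F(\gamma)$-isotypic part of $\pi\otimes S$, $D^2$ is a positive multiple of $\|\gamma\|^2-\|\mu+\nu\|^2$.
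\item[(b)] If $F(\gamma)$ occurs in $H_D(J(\lambda_1,\lambda_2))$, then $2\lambda_1$ and $-2\lambda_2$ both lie in $W\gamma$.
\end{itemize}
\end{thm}

For unitary $\pi$ we have $H_D(\pi)=\Ker D^2$. Hence, if $\pi=\pi(\mu,\nu)$ is unitary with $\nu$ real and $F(\gamma)\subset\pi\otimes V_\rho$, then
\begin{equation}\label{eq-ineq}
\|\gamma\|\ge\|\mu+\nu\|,\quad\text{with equality only if }\gamma=\{\mu+\nu\}.
\end{equation}

\subsection{Spin norm and spin-lowest $K$-type}
For dominant $\delta$, the \emph{spin norm} of $V_\delta$ is $\|\{\delta-\rho\}+\rho\|$. A \emph{spin-lowest} $K$-type of $\pi$ is one of least spin norm \cite{D1}. The $K$-type $V_\delta$ is \emph{unitarily small} \cite{SV} if $\delta$ lies in the convex hull of $W(2\rho)$.

Let $\pi=\pi(\mu,\nu)$ be unitary, with $\nu$ real and $\Lambda=\mu+\nu$ regular dominant integral. Put
$$m(\pi)=[\pi\otimes V_\rho:F(\Lambda)].$$
By \cite{PRV}, $V_\delta\otimes V_\rho$ contains $F(\{\delta-\rho\}+\rho)$ once, and its other constituents $F(\gamma)$ have larger $\|\gamma\|$. Together with \eqref{eq-ineq} this gives the following.

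\begin{lemma}\label{lem-spin}
$H_D(\pi)\ne0$ if and only if $m(\pi)>0$. In that case the spin-lowest $K$-types are those $V_\delta\subset\pi$ with $\{\delta-\rho\}=\Lambda-\rho$, and $m(\pi)$ is the sum of their multiplicities.
\end{lemma}

\subsection{A necessary condition}\label{sec-nec}
We recall an argument from \cite{BP,D2}. Let $\pi\in\widehat G^{\mathrm d}$. By Theorem \ref{thm-HP}(b), $\pi=J(\lambda,-s\lambda)$ with $s\in W$ and $\Lambda=2\lambda$ regular dominant integral. Thus $\pi=\pi(\mu,\nu)$ with
\begin{equation}\label{eq-munu}
\mu=\lambda+s\lambda,\qquad\nu=\lambda-s\lambda,\qquad\Lambda=\mu+\nu.
\end{equation}
The element $w$ of Theorem \ref{thm-Zh}(a) interchanges $\lambda$ and $s\lambda$. Since $\lambda$ is regular, $w=s$ and $s^2=1$. A spin-lowest $K$-type $V_\delta$ satisfies $\Lambda\equiv\delta\equiv\mu$ modulo $Q$. Hence $\nu\in Q$.

\section{Parabolic induction}\label{sec-ind}

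Induction is normalized, and is taken from any parabolic subgroup with Levi factor $L$.

\begin{lemma}\label{lem-irr}
If $\nu$ is real and $\Delta_L$ contains all critical roots, then $\pi(\mu,\nu)=\Ind_L^G\pi_L(\mu,\nu)$.
\end{lemma}

\begin{proof}
Call the induced module $Y$, and let $U$ be the set of roots in the nilradical. Choose a positive system $\Psi_0$ for which $\nu$ is dominant, and put $\Psi=(\Psi_0\cap\Delta_L)\cup U$. No root of $L$ separates $\Psi$ from $\Psi_0$, so $X_\Psi\cong X_{\Psi_0}$ by Theorem \ref{thm-Zh}(c). By induction in stages, $Y$ is a quotient of $X_\Psi$. So $Y$ is generated by $V_\mu$. The same argument with $-\Psi_0$ embeds $Y$ in $X_{-\Psi_0}$. Hence $Y$ contains $\pi(\mu,\nu)$, and therefore equals it.
\end{proof}

\begin{lemma}\label{lem-m}
Let $\pi_L=\pi_L(\mu,\nu)$ be unitary, with $\nu$ real and $\Lambda=\mu+\nu$ regular dominant integral for $G$. Then
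$$[(\Ind_L^G\pi_L)\otimes V_\rho:F(\Lambda)]=m(\pi_L).$$
\end{lemma}

\begin{proof}
By \eqref{eq-Vrho}, $V_\rho$ restricts to $\frk_L$ as $F_L(2\rho_L)\otimes S'$, where $S'$ is the spin module of $\frk/\frk_L$. Both factors are self-dual. By Frobenius reciprocity, the left side is the dimension of
$$\Hom_{\frk_L}\big(F(\Lambda)\otimes S',\ \pi_L\otimes F_L(2\rho_L)\big).$$
If $F_L(\gamma)$ occurs in $F(\Lambda)\otimes S'$, then $\gamma=(\gamma-\rho_L)+\rho_L$ is a weight of $F(\Lambda)\otimes V_\rho$. So $\|\gamma\|\le\|\Lambda\|$. By \eqref{eq-ineq} for $L$, only $\gamma=\Lambda$ can contribute. Finally, $F_L(\Lambda)$ occurs exactly once in $F(\Lambda)\otimes S'$, because $\Lambda-\rho_L$ is the highest weight of that module and has multiplicity one.
\end{proof}

\section{Some spherical representations}\label{sec-sph}

In this section $G$ is simple, and $v$ is a spherical vector of norm one in a Hermitian module $\pi(0,\nu)$.

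\subsection{Two tests for unitarity}

\begin{lemma}\label{lem-adjoint}
Let $\nu$ be dominant with $w_0\nu=-\nu$. If the form on $\pi(0,\nu)$ is positive on the adjoint $K$-type, then $\ip\nu{\alpha_i}\le2$ for all $i$.
\end{lemma}

\begin{proof}
Suppose $\ip\nu{\alpha_i}>2$. Put $\omega=\varpi_i-w_0\varpi_i$ and $\nu_t=\nu+t\omega$ for $t\ge0$. Apply (H1) to $\nu_t$, with a reduced expression in which the roots orthogonal to $\omega$ come first. The factors for these roots do not depend on $t$. Every other positive root $\beta$ involves $\alpha_i$ or $-w_0\alpha_i$, so $\ip{\nu_t}\beta>2$ and its factor is invertible. The form on the adjoint $K$-type thus has constant rank, and hence constant signature. But the Casimir operator shows that $\sum_j\ip{Z_jv}{Z_jv}$ is a positive multiple of $\|2\rho\|^2-\|\nu_t\|^2$. This is negative for large $t$.
\end{proof}

In type $D_n$ we use the usual coordinates $\nu=\sum\nu_ie_i$, and put $p_k=\sum\nu_i^k$. The $K$-type in the next lemma is one of the relevant $K$-types of \cite{B,BDW}.

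\begin{lemma}\label{lem-quartic}
Let $G$ have type $D_n$ with $n=4$ or $5$, and let $\nu$ be real. If the form on $\pi(0,\nu)$ is positive on $V_{2e_1}$, then $q_n(\nu)\ge0$, where
$$q_4=4p_4-p_2^2-80p_2+1344,\qquad q_5=5p_4-p_2^2-160p_2+5280.$$
\end{lemma}

\begin{proof}
View $\frp_0$ as the purely imaginary skew matrices $Z$ of size $2n$. The entries of the traceless part of $Z^2$ are real quadratic forms on $\frp_0$. Symmetrization turns them into self-adjoint elements $u_{ij}\in U(\frg)$ that span a copy of $V_{2e_1}$. Put $z=\sum u_{ij}^2\in U(\frg)^K$. Then
$$\ip{zv}v=\sum\ip{u_{ij}v}{u_{ij}v}\ge0.$$
By the Harish-Chandra homomorphism, $z$ acts on $v$ by a $W$-invariant polynomial in $\nu$ of degree four. Its leading term is a positive multiple of $\operatorname{tr}Z^4-\frac1{2n}(\operatorname{tr}Z^2)^2$, where $Z$ has eigenvalues $\pm\nu_i$. So the polynomial is a positive multiple of $np_4-p_2^2+bp_2+c$ for some constants $b$ and $c$.

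The module $V_{2e_1}$ has no $U(n)$-fixed vector, so it does not occur in a spherical representation induced from a character of $GL(n)$. The polynomial therefore vanishes on the line $\nu=(t+n-1,t+n-3,\dots,t-n+1)$. On this line, $(p_2,\,np_4-p_2^2)$ equals $(4t^2+20,\,320t^2+256)$ for $n=4$, and $(5t^2+40,\,800t^2+1120)$ for $n=5$. This gives the stated values of $b$ and $c$.
\end{proof}

\subsection{The model representation}
Let $G$ have type $D_4$, $D_5$ or $E_6$. Fix a root $\kappa$, and let $R$ consist of $\pm\kappa$ and the roots orthogonal to $\kappa$. Its type is $4A_1$, $2A_1+A_3$ or $A_1+A_5$ respectively. It is the root system of a semisimple symmetric subalgebra $\frr\subset\frk$.

For $D_n$ take $\kappa=e_1+e_2$. For $E_6$ write weights as $(y;x_1,\dots,x_6)$ with $\sum x_i=0$. The squared norm is $2y^2+\sum x_i^2$, and the roots take the values $\pm2y$, $x_i-x_j$ and $\pm y+x_i+x_j+x_k$. Take $\kappa=(1;0,\dots,0)$. With the usual positive roots of $R$, the weight $2\rho_R$ is respectively
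$$(2,0;2,0),\qquad(2,0;4,2,0),\qquad(1;5,3,1,-1,-3,-5).$$
We need two observations.
\begin{itemize}
\item[(R1)] $2\rho_R$ is even on every root of $G$.
\item[(R2)] Each component of $R$ has a positive root $\beta$ with $2\rho_R+\beta\in W\rho$.
\end{itemize}
The first is visible in the coordinates. For the second, in type $D_n$ take $\beta=e_1\pm e_2$ and $\beta=e_{n-1}\pm e_n$. In type $E_6$, the weights $(2;5,3,1,-1,-3,-5)$ and $(1;5,3,2,-2,-3,-5)$ are regular and integral, with squared norm $78=\|\rho\|^2$. So both are conjugate to $\rho$. In all cases $2\rho_R+\kappa\in W\rho$, and in particular $\rho\in Q$.

\begin{prop}\label{prop-rho}
Let $\nu$ be regular integral, and suppose that $R(\nu)$ is a proper subsystem of full rank. Then $V_\rho$ occurs in $\pi(0,\nu)$, with multiplicity one if $\nu\in W\rho$. If $\pi(0,\nu)$ is Hermitian and its form is positive on $V_\rho$, then $\nu\in W\rho$.
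\end{prop}

\begin{proof}
The system $R(\nu)$ belongs to the fixed algebra of an inner involution. If proper, it has type $A_{n-1}$ or $D_p+D_{n-p}$ in $D_n$, and type $D_5$ or $A_1+A_5$ in $E_6$. Since it has full rank, we may conjugate $\nu$ so that $R(\nu)=R$ and $\nu$ is $R$-dominant.

Put $F=F_R(\nu/2)$, an irreducible $\frr$-module. By the Brauer--Klimyk rule, \eqref{eq-char} says that
$$[\pi(0,\nu):V_\rho]=\dim\Hom_{\frr}(V_\rho,\End F).$$
By \eqref{eq-Vrho}, $V_\rho$ restricts to $\frr$ as $F_R(2\rho_R)$ tensored with the spin module of $\frk/\frr$. That spin module is the sum of the $F_R(\gamma)$ over all $R$-dominant $\gamma\in W\rho$ \cite{P1}. Summing over these $\gamma$, we get
\begin{equation}\label{eq-rho}
[\pi(0,\nu):V_\rho]=\sum_\gamma\,[F_R(2\rho_R)\otimes\End F:F_R(\gamma)].
\end{equation}

By (R1), $\nu\ne2\rho_R$. So $F$ is non-trivial, and $\End F$ contains a simple ideal $\frr_1$ of $\frr$. For every weight $\beta$ of $\frr_1$, the weight $2\rho_R+\beta$ is $R$-dominant, and it is $R$-regular if $\beta$ is a positive root. The Brauer--Klimyk rule therefore has no cancellation, and $F_R(2\rho_R)\otimes\frr_1$ contains $F_R(2\rho_R+\beta)$ for each positive root $\beta$ of $\frr_1$. By (R2), the sum \eqref{eq-rho} is positive.

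If $\nu\in W\rho$, we may take $\nu=2\rho_R+\kappa$. Then $\dim F=2$, and
$$F_R(2\rho_R)\otimes\End F=F_R(2\rho_R+\kappa)\oplus2F_R(2\rho_R).$$
Since $2\rho_R\notin W\rho$, the sum \eqref{eq-rho} equals one.

Finally, the $\frk$-invariants of $\pi(0,\nu)\otimes S$ form a non-zero $D$-stable space which involves only the $K$-type $V_\rho$. If the form is positive on $V_\rho$, then $D^2\ge0$ on this space. By Theorem \ref{thm-HP}(a), $\|\nu\|\le\|\rho\|$. As $\nu$ is regular integral, $\nu\in W\rho$.
\end{proof}

The module $\pi(0,\rho)$ is the \emph{model representation} of \cite{Mc2}. The next result is known; compare \cite{B} and \cite[Section 5]{BP}, where endpoints of complementary series are also used. We include one argument that covers the three types.

\begin{prop}\label{prop-model}
In types $D_4$, $D_5$ and $E_6$, the module $\pi(0,\rho)$ is unitary and $m(\pi(0,\rho))=1$.
\end{prop}

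\begin{proof}
Since $F(\rho)$ is trivial, the second claim follows from the first and Proposition \ref{prop-rho}.

Let $P$ be the parabolic subgroup defined by $\kappa$. Its Levi factor $L_0$ has as roots those orthogonal to $\kappa$. Put $\nu_t=2\rho_R+(t-1)\kappa=2\rho_{L_0}+t\kappa$. Then $\pi_{L_0}(0,\nu_t)$ is a character; let $Y_t$ be the representation induced from it. The longest element of $W(R)$ sends $\nu_t$ to $-\nu_t$, so $\pi(0,\nu_t)$ is Hermitian. Moreover $Y_0$ is unitary and $\nu_2\in W\rho$. It suffices to show that $Y_t$ is irreducible for $0\le t<2$. The form then stays positive on this interval, and its limit at $t=2$ makes $\pi(0,\nu_2)$ unitary.

We have $\ip{\nu_t}\kappa=2t$. By (R1), $\ip{\nu_t}\alpha\equiv\pm(t-1)\pmod2$ for $\alpha\notin R$. So for $t\ne1$ no root outside $L_0$ is critical, and Lemma \ref{lem-irr} applies.

For $t=1$ we count multiplicities along a nilpotent orbit. Let $\caO$ be the orbit of type $A_2$. It is even, with neutral element $2\kappa$, so the moment map $T^*(G/P)\to\overline\caO$ is birational. Let $\mathcal D$ be the algebra of global twisted differential operators on $G/P$ with infinitesimal character $\nu_1/2$. It is a spherical Harish-Chandra module with $\operatorname{gr}\mathcal D=\bbC[T^*(G/P)]$, and it has the same $K$-types as $\bbC[G/L_0]$, that is, as $Y_1$ \cite{BB,Mc1}. By birationality, its associated cycle is $\overline\caO$ with multiplicity one.

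On the other hand, $\nu_1=2\rho_R$ is the neutral element of the orbit $[3,3,1,1]$, $[5,3,1,1]$ or $E_6(a_3)$ respectively. In each case the Spaltenstein dual of this orbit is $\caO$ \cite{C}. By \cite[Corollary A3]{BV}, the maximal ideal with infinitesimal character $\nu_1/2$ has associated variety $\overline\caO$. So the associated variety of every composition factor of $\mathcal D$ contains $\overline\caO$. Hence $\mathcal D$ is irreducible and equals $\pi(0,\nu_1)$. Comparing $K$-types gives $Y_1=\pi(0,\nu_1)$.
\end{proof}

\section{A description of $\Ed$}\label{sec-B}

From now on $G$ is simply connected of type $E_6$. The edges of its Dynkin diagram are $13$, $24$, $34$, $45$ and $56$. We prove Theorem B, using the notation \eqref{eq-munu} and writing $\pi=\pi(\mu,\nu)$. The implication (i)$\Rightarrow$(ii) was shown in Section \ref{sec-nec}. The next proposition gives (iii)$\Rightarrow$(i).

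\begin{prop}\label{prop-exist}
If {\rm(iii)} holds, then $\pi=\Ind_L^G\pi_L(\mu,\nu)$. This module is unitary, and $m(\pi)=1$.
\end{prop}

\begin{proof}
The weight $\mu$ is orthogonal to $\Delta_L$. In case (a) we have $\nu=2\rho_L$, and in case (b) we have $\nu=\rho_L$. In both cases $\nu\in Q$, so $\mu=\Lambda-\nu$ is integral. Thus $\pi_L(\mu,\nu)$ is a unitary character in case (a), and a unitary character times the model representation in case (b). It is unitary with $m(\pi_L(\mu,\nu))=1$; this is clear in case (a), and is Proposition \ref{prop-model} in case (b). By Lemmas \ref{lem-irr} and \ref{lem-m}, it remains to show that no root $\alpha\notin\Delta_L$ is critical.

In case (a), $\nu$ is the neutral element of a principal $\mathfrak{sl}_2$ of $L$. This $\mathfrak{sl}_2$ acts on the sum of the root spaces with roots in $\alpha+Q_L$, and $\ip\nu\alpha$ is one of its weights there. If $\alpha$ is critical, then $-\ip\mu\alpha$ has the same parity and smaller absolute value, so it is a weight too. Hence some root $\beta\in\alpha+Q_L$ has $\ip\nu\beta=-\ip\mu\alpha=-\ip\mu\beta$. This contradicts the regularity of $\Lambda$.

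In case (b), the simple roots of $L$ are simple in $G$, so $s$ changes the sign of no root outside $\Delta_L$. But $\Lambda=\mu+\nu$ and $s\Lambda=\mu-\nu$ have opposite signs on a critical root.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}$\Rightarrow${\rm(iii)}]
\emph{Step 1: the Levi subgroup.} Let $M$ be the centralizer of $\mu$. Since $s$ fixes $\mu$, it lies in $W_M$, and so $\nu\in Q\cap\bbR\Delta_M=Q_M$. On $\Delta_M$ the weight $\nu$ agrees with $\Lambda$, so it is regular dominant integral there. Put
$$R'=\{\alpha\in\Delta_M\mid\ip\nu\alpha\in2\bbZ\},$$
and let $L\subseteq M$ be the Levi subgroup with $\Delta_L=\Delta\cap\bbR R'$.

We have $s(\nu/2)+\nu=\nu/2$. A point stabilizer in the affine Weyl group $W_M\ltimes Q_M$ is generated by reflections, so $s\in W(R')$. Consequently $\nu\in Q_L$, and $\pi_L(0,\nu)$ is Hermitian. The critical roots of $M$ are those of $R'$, so Lemma \ref{lem-irr} gives
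\begin{equation}\label{eq-ML}
\pi_M(\mu,\nu)=\Ind_L^M\big(\bbC_\mu\otimes\pi_L(0,\nu)\big).
\end{equation}
We shall show that either $\nu=2\rho_L$, or $\nu=\rho_L$ and $L$ has type $D_4$, $D_5$ or $E_6$. The longest element of $W_L$ then sends $\Lambda$ to $\mu-\nu=s\Lambda$. So it equals $s$, and (iii) follows.

\smallskip
\emph{Step 2: positivity.} Suppose that $\sigma\in Q_L$ satisfies
\begin{equation}\label{eq-small}
|\ip\sigma\alpha|\le|\ip\mu\alpha|\quad\text{for every root }\alpha\text{ with }\ip\mu\alpha\ne0.
\end{equation}
We claim that the form on $\pi_L(0,\nu)$ is positive on the $(K\cap L)$-type with extremal weight $\sigma$. Choose a positive system for which $\mu+\epsilon\sigma$ is dominant for small $\epsilon>0$. By \eqref{eq-small}, $\mu+\sigma$ is dominant too. Since $\pi$ is unitary, (H3) shows that the form on $\pi_M(\mu,\nu)$ is positive on the $(K\cap M)$-type $\mu+\sigma$. This type contains the $(K\cap L)$-type $\mu+\sigma$. The claim now follows from \eqref{eq-ML} and (H2).

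Every root $\sigma$ of $L$ satisfies \eqref{eq-small}, because $\Delta$ is simply laced. Applying Lemma \ref{lem-adjoint} to each simple factor of $L$, we obtain
\begin{equation}\label{eq-12}
\ip\nu\alpha\in\{1,2\}\quad\text{for every simple root }\alpha\text{ of }L.
\end{equation}
If $R'=\Delta_L$, all these numbers are even, and $\nu=2\rho_L$.

Otherwise $R'$ is a proper subsystem of full rank in $\Delta_L$. A factor of type $A$ has no such subsystem. So $L$ has a factor of type $D$ or $E$, and the diagram of $E_6$ leaves no room for a second factor. Thus $L$ has type $D_4$, $D_5$ or $E_6$, and we must show that $\nu=\rho_L$.

\smallskip
\emph{Step 3: type $E_6$.} Here $\mu=0$, and Proposition \ref{prop-rho} gives $\nu=\rho$.

\smallskip
\emph{Step 4: types $D_4$ and $D_5$.} For $D_5$, the roots outside $L$ form the two half-spin representations, and $\mu$ takes constant values $a$ and $-a$ on them. For $D_4$, they form two copies of each of the three $8$-dimensional representations, with $\mu$-values $\pm a$, $\pm b$ and $\pm(a+b)$. One of $a$, $b$, $a+b$ is even, and we choose coordinates so that it belongs to the vector representation. The weight $2e_1$ pairs to $\pm1$ with half-spin weights, and to $0$ or $\pm2$ with vector weights. So in both types $\sigma=2e_1$ satisfies \eqref{eq-small}, and Lemma \ref{lem-quartic} gives $q_n(\nu)\ge0$.

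Since $\nu\in Q_L$, its coordinates are integers with even sum. The last coordinate is $0$. For $D_5$ this holds because $-\nu\in W_L\nu$. For $D_4$ it holds because $\nu_3\pm\nu_4$ lie in $\{1,2\}$ and have the same parity. By \eqref{eq-12}, consecutive coordinates differ by $1$ or $2$. Since $R'$ is proper and of full rank, exactly two coordinates are odd. Apart from $\rho_L$, this leaves $(5,4,2,1,0)$ and the following six weights.
$$
\begin{array}{c|c|c|r}
\nu&p_2&p_4&q_n(\nu)\\ \hline
(4,3,1,0)&26&338&-60\\
(5,3,2,0)&38&722&-252\\
(5,4,3,2,0)&54&978&-1386\\
(6,4,3,1,0)&62&1634&-314\\
(6,5,3,2,0)&74&2018&-1946\\
(7,5,4,2,0)&94&3298&-2106
\end{array}
$$
All six are excluded by the last column.

Finally let $\nu=(5,4,2,1,0)$. On the weights of either half-spin representation, $\nu$ takes the values $\frac12(\pm5\pm4\pm2\pm1)$. These are all the integers from $-6$ to $6$. As $\Lambda$ is regular, $|a|\ge7$. The values of $\rho_L=(4,3,2,1,0)$ on the same weights lie between $-5$ and $5$. So $\sigma=\rho_L$ satisfies \eqref{eq-small}, and the form on $\pi_L(0,\nu)$ is positive on the type $\rho_L$. This contradicts Proposition \ref{prop-rho}.
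\end{proof}

Theorem B is proved. By Proposition \ref{prop-exist} and Lemma \ref{lem-spin}, every member of $\Ed$ has exactly one spin-lowest $K$-type, with multiplicity one.

\section{The string part of $\Ed$}\label{sec-string}

We now list the parameters in Theorem B(iii). Write $\Lambda=[\Lambda_1,\dots,\Lambda_6]$. The roots $\alpha$ with $\ip\Lambda\alpha=2$ are the \emph{nodes} $\alpha_i$ with $\Lambda_i=2$ and the \emph{edges} $\alpha_i+\alpha_j$ with $\Lambda_i=\Lambda_j=1$.

\begin{lemma}\label{lem-edges}
These roots are linearly independent. Every subset $\Sigma$ of them is the set of simple roots of a Levi subgroup.
\end{lemma}

\begin{proof}
The Dynkin diagram is a tree; fix a base point in it. Assign to each of the above edges its end farther from the base point, and to each of the above nodes the node itself. This assignment is injective and unitriangular. So the roots in question are part of a $\bbZ$-basis of $Q$.

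In particular $\Delta\cap\bbR\Sigma\subset\bbZ\Sigma$. On the positive roots of this Levi subsystem, $\Lambda$ is therefore even and positive. So no element of $\Sigma$ is a sum of two of them, and all elements of $\Sigma$ are simple. Their number equals the rank.
\end{proof}

Case (a) of Theorem B is thus described by pairs $(N,\caE)$, where $N$ is any set of nodes and $\caE$ is any set of edges with both ends in $N$:
\begin{itemize}
\item[$\bullet$] $\Sigma$ consists of $\caE$ and the nodes of $N$ that lie on no edge of $\caE$, and $s$ is the longest element of $W(\Sigma)$;
\item[$\bullet$] $\Lambda_i=1$ if $i$ lies on an edge of $\caE$, and $\Lambda_i=2$ for the other $i\in N$;
\item[$\bullet$] $\Lambda_i$ is an arbitrary positive integer for $i\notin N$.
\end{itemize}
Case (b) is described by the four sets $N\supseteq\{2,3,4,5\}$. Here $s$ is the longest element of the standard subgroup $W_N$, $\Lambda_i=1$ for $i\in N$, and $\Lambda_i$ is arbitrary for $i\notin N$.

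In both cases $\supp(s)=N$. Indeed $s\in W_N$, while for $i\in N$ we have $\ip{\varpi_i}\nu>0$ and $s\nu=-\nu$.

No representation is listed twice. The representation determines $\Lambda$ and $s$, hence $N$ and $\nu$. In case (a), $\nu$ is a combination of $\Sigma$ with positive coefficients, so it determines $\Sigma$ by linear independence. The two cases do not overlap. In case (b) the critical roots include the even roots of $\rho_L$, which span a space of dimension $|N|$. In case (a) with $\Lambda_i=1$ on $N$, they lie in the span of at most $|N|-1$ edges.

It remains to count the pairs $(N,\caE)$. Removing the node $4$ leaves arms of lengths $1$, $2$ and $2$. If $4\notin N$, these arms allow $2$, $5$ and $5$ choices. If $4\in N$, they allow $3$, $8$ and $8$ choices. There are thus
$$2\cdot5\cdot5+3\cdot8\cdot8=242$$
pairs, of which $2^5=32$ have $N=\{1,\dots,6\}$. Case (b) adds three proper subsets $N$. The number of strings is therefore
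$$(242-32)+3=213.$$

\section{The scattered part of $\Ed$}\label{sec-scattered}

Now take $N=\{1,\dots,6\}$. Case (a) gives one representation for each of the $32$ sets of edges, and case (b) gives the model representation. So there are $33$ scattered representations.

Their spin-lowest $K$-types are unitarily small, for the reason given in \cite[Lemma 3.4]{DW1}. All $\Lambda_i$ are $1$ or $2$, so both $\tau=\Lambda-\rho$ and $\rho-\tau$ are dominant. Hence $\tau$ lies in the convex hull of $W\rho$. By Lemma \ref{lem-spin}, the spin-lowest $K$-type has highest weight $\rho+w\tau$ for some $w\in W$. This weight lies in the convex hull of $W(2\rho)$. The proof of Theorem A is complete.

Table \ref{table} lists the $33$ representations in the order of the corresponding table of \cite{D2}, where an involution $s$ is recorded by $s\rho$. To find $s\rho$, note that $\rho-s\rho$ is the vector of $\bbR\Sigma$ whose pairing with each $\beta\in\Sigma$ is $\operatorname{ht}(\beta)+\operatorname{ht}(-s\beta)$.

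\begin{example}
Let $\caE=\{24,34,45\}$. Then $\Lambda=[2,1,1,1,1,2]$, and
$$\Sigma=\{\alpha_1,\alpha_3+\alpha_4\}\cup\{\alpha_6,\alpha_4+\alpha_5\}\cup\{\alpha_2+\alpha_4\}$$
has type $2A_2+A_1$. We get
$$\rho-s\rho=3(\alpha_1+\alpha_3+\alpha_4)+3(\alpha_4+\alpha_5+\alpha_6)+2(\alpha_2+\alpha_4),$$
so $s\rho=[-2,5,6,-7,6,-2]$. The representation is induced from the unitary character $\mu=\Lambda-2\rho_L=[0,4,4,-4,4,0]$ of $L$. This is the first row of the table.\hfill\qed
\end{example}

\begin{table}[ht]
\centering
\caption{The scattered part of $\Ed$. A starred row also stands for its image under the symmetry of the diagram.}
\label{table}
\begin{tabular}{l|c|c|c}
$\caE$ & type of $L$ & $2\lambda$ & $s\rho$\\ \hline
$24,34,45$ & $2A_2+A_1$ & $[2,1,1,1,1,2]$ & $[-2,5,6,-7,6,-2]$\\
$13,45,56\ ^*$ & $A_3+A_1$ & $[1,2,1,1,1,1]$ & $[-4,-2,3,6,-8,6]$\\
$13,24,56$ & $A_3$ & $\rho$ & $[-5,-7,3,5,3,-5]$\\
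$45,56\ ^*$ & $A_4+A_1$ & $[2,2,2,1,1,1]$ & $[-1,-1,-2,8,-9,7]$\\
$24,56\ ^*$ & $A_4$ & $[2,1,2,1,1,1]$ & $[-2,-8,-2,7,4,-5]$\\
$13,56$ & $D_4$ & $[1,2,1,2,1,1]$ & $[-8,-1,6,-1,6,-8]$\\
$13,24,45\ ^*$ & $A_4$ & $[1,1,1,1,1,2]$ & $[-10,5,8,-6,4,-2]$\\
$24$ & $A_5$ & $[2,1,2,1,2,2]$ & $[-1,-11,-1,9,-1,-1]$\\
$13,24,34,45\ ^*$ & $A_4+A_1$ & $[1,1,1,1,1,2]$ & $[-8,7,6,-8,6,-2]$\\
$34,56\ ^*$ & $D_4$ & $[2,2,1,1,1,1]$ & $[-1,-1,-6,4,7,-9]$\\
$34,45$ & $A_5$ & $[2,2,1,1,1,2]$ & $[-1,-1,8,-10,8,-1]$\\
$13,24,45,56\ ^*$ & $A_4$ & $\rho$ & $[-11,-3,9,1,-3,1]$\\
$56\ ^*$ & $D_5$ & $[2,2,2,2,1,1]$ & $[-1,-2,-1,-1,10,-11]$\\
$13,34,45,56$ & $A_5$ & $[1,2,1,1,1,1]$ & $[6,-1,-8,6,-8,6]$\\
$34\ ^*$ & $D_5$ & $[2,2,1,1,2,2]$ & $[-1,-1,-10,8,-1,-1]$\\
$24,45\ ^*$ & $D_5$ & $[2,1,2,1,1,2]$ & $[-2,7,-1,-8,6,-1]$\\
$13,24,34,45,56$ & $A_5$ & $\rho$ & $[-5,3,3,-5,3,-5]$\\
$24,45,56\ ^*$ & $D_5$ & $[2,1,2,1,1,1]$ & $[-2,-6,-1,4,-5,3]$\\
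$13,34,45\ ^*$ & $D_5$ & $[1,2,1,1,1,2]$ & $[-2,-1,1,-3,1,-2]$\\
(model) & $E_6$ & $\rho$ & $-\rho$\\
$\emptyset$ & $E_6$ & $2\rho$ & $-\rho$
\end{tabular}
\end{table}

\end{document}
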